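\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\newcommand{\Dx}{{\cal D}}

\title{Exact parton and multiparton distributions\\
in a constituent quark scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convolution picture of composite constituent quarks is promoted from an
ansatz for one-body densities to a probability distribution for all the
partons of the nucleon. Under an explicit inequality we construct multiparton
distributions of every order, with valence quarks, sea and gluons, which are
positive and symmetric and obey the momentum and number sum rules exactly. We
also invert the convolution: three isospin symmetric constituents reproduce
identically the Les Houches benchmark distributions, including their flavor
asymmetric sea. If the convolution form is not required, such multiparton
distributions exist for every non-increasing input with $s=\bar s$ and
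pomeron-like sea and gluons. Helicities can be included whenever the usual
positivity bounds hold.
\end{abstract}

\vskip 1cm
Spectroscopy describes the nucleon as three constituent quarks, while Deep
Inelastic Scattering (DIS) resolves it into infinitely many partons. The two
descriptions were connected by Altarelli, Cabibbo, Maiani and Petronzio
(ACMP) \cite{acmp}, and in the related valon model \cite{hwa}, by giving each
constituent its own structure functions. Scopetta, Vento and Traini
\cite{svt1,svt2} folded such functions with quark model wave functions. They
obtained approximate agreement with unpolarized and polarized data, and
concluded that DIS is compatible with composite constituents. This leaves open
whether the agreement can be made exact, and whether any ensemble of partons
that conserves momentum and flavor has the postulated densities.

The second question has since become a practical one, because the
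distributions entering multiple parton scattering must obey the sum rules of
Gaunt and Stirling \cite{gs,dps,fg}. Exact solutions are known for special
statistical weights \cite{kw}, for valence quarks alone \cite{bra}, for gluons
alone \cite{glue}, and for a two-component pion which approximates a
phenomenological input \cite{brg}. Extending the gluon solution to quarks
requires relations among the parameters that realistic fits do not satisfy
\cite{gbs}. In quark model calculations the sea and gluons have been added
through a factorized approximation \cite{rstv}. For prescribed nucleon
distributions, the constructions known to us either give up symmetry and
positivity \cite{gbl} or satisfy the sum rules approximately
\cite{gs,fg,diehl,xord}, at about the 10\% level in ref.~\cite{diehl}. Here we
give explicit sufficient conditions for a positive answer to both questions,
and verify them analytically for a complete nucleon input.

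We begin with the unpolarized proton. Color and transverse variables are
summed over. By a {\sl state} we mean a probability distribution on finite or
countable sets of partons, labelled by type and momentum fraction. Let
$P(z_1,z_2,z_3)$, with $z_1+z_2+z_3=1$, be the probability density of the
constituents $(u,u,d)$. Its one-body densities $u_0$ and $d_0$ are normalized
to 2 and 1. The scenario is defined by three assumptions:
{\it i)} a constituent shares all its momentum between one valence quark of
its own flavor and a neutral cloud of gluons and $q\bar q$ pairs, and
exchanging the two momenta within any one pair leaves the state unchanged;
{\it ii)} the three constituents are dressed independently, with internal
momentum fractions whose distribution does not depend on the $z_i$;
{\it iii)} the down constituent follows from the up one by
$u\leftrightarrow d$.
The density of partons of type $a$ is then the ACMP convolution
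\begin{equation}
f_a(x)=\int_x^1\frac{dz}{z}\Big[u_0(z)\,\Phi_{ua}\Big(\frac xz\Big)
+d_0(z)\,\Phi_{da}\Big(\frac xz\Big)\Big].
\label{conv}
\end{equation}
We write $\Phi_{uq}=\delta_{qu}\Phi_v+\Phi_{\bar q}$,
$\Phi_{u\bar q}=\Phi_{\bar q}$ and $\Phi_{ug}=\Phi_g$, with $q=u,d,s$ and
\begin{equation}
\int_0^1dx\,\Phi_v=1,\qquad
\int_0^1dx\,x\Big(\Phi_v+\Phi_g+2\sum_q\Phi_{\bar q}\Big)=1 .
\label{norm}
\end{equation}

Once a state is given, let $f_{a_1\dots a_k}(x_1,\dots,x_k)$ be the mean
density of ordered $k$-tuples of distinct partons. It is non-negative,
symmetric and supported on $\sum x_i\le1$. It also obeys, for every $k$,
\begin{align}
&\sum_b\int dy\,y\,f_{a_1\dots a_kb}(x_1,\dots,x_k,y)
=\Big(1-\sum_ix_i\Big)f_{a_1\dots a_k},
\label{mom}\\
&\int dy\,\big[f_{a_1\dots a_kq}-f_{a_1\dots a_k\bar q}\big](x_1,\dots,x_k,y)
=\Big(N_q-\sum_i(\delta_{a_iq}-\delta_{a_i\bar q})\Big)f_{a_1\dots a_k},
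\label{num}
\end{align}
where $(N_u,N_d,N_s)=(2,1,0)$. Indeed, Eq.~(\ref{mom}) is the average of
momentum conservation. Eq.~(\ref{num}) needs more care, since there may be
infinitely many pairs. At most $1/\epsilon$ partons have momentum above
$\epsilon$, so all the densities are integrable away from zero momenta. By the
exchange symmetry in {\it i)}, a pair containing none of the $k$ tagged
partons cancels in the integrand at each $y$. There remain the untagged
valence quarks and the untagged partners of tagged sea partons. These are at
most $k+3$ in number, and their net flavor is the factor on the right. The
task is therefore to construct the state.

Let $\Phi_v>0$, $\Phi_g\ge0$ and $\Phi_{\bar q}$ satisfy Eq.~(\ref{norm}).
Let each $\Phi_{\bar q}$ be continuously differentiable and non-increasing on
$(0,1)$, and tend to zero at $x=1$. With $\Dx=-x\,d/dx$, define
\begin{equation}
\rho(x)=\Phi_v(1-x),\qquad p_q=\Dx\Phi_{\bar q}\ge0,\qquad
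n=\Phi_g+\sum_qp_q .
\label{defs}
\end{equation}
Here $\rho$ is the probability density of the total cloud momentum. Since
$\Phi_{\bar q}(x)=\int_x^1p_q\,dt/t$, we have
$\int xp_q=2\int x\Phi_{\bar q}$, and Eq.~(\ref{norm}) gives
$\int xn=\int x\rho$. We may thus set
\begin{equation}
S(x)=\frac1{x^2}\int_x^1dy\,y\,(\rho-n)=\frac1{x^2}\int_0^xdy\,y\,(n-\rho).
\label{S}
\end{equation}
Our basic result is that {\it a constituent with exactly these structure
functions exists if}
\begin{equation}
F(x)\equiv\Dx S(x)=\rho(x)-n(x)+2S(x)\ \ge\ 0,\qquad 0<x<1 .
\label{crit}
\end{equation}

To prove it, note that $S(x)=\int_x^1F\,dt/t\ge0$, so that
\begin{equation}
H\equiv\rho+2S=\Phi_g+\sum_qp_q+F
\label{H}
\end{equation}
is positive. Draw the valence momentum from $\Phi_v$ and give the remainder to
an auxiliary neutral cluster. A cluster of momentum $t$ has three possible
fates. It becomes a gluon with probability $\Phi_g(t)/H(t)$, a $q\bar q$ pair
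with probability $p_q(t)/H(t)$, or two new clusters with probability
$\sigma(t)=F(t)/H(t)$. By Eq.~(\ref{H}) these probabilities add up to one. In
every splitting the momentum is divided uniformly, and all choices are
independent. The mean density $\hat H$ of clusters, summed over generations,
is the iterative solution of
\begin{equation}
\hat H(x)=\rho(x)+2\int_x^1\frac{dt}{t}\,\sigma(t)\,\hat H(t).
\label{volt}
\end{equation}
On any interval $[\epsilon,1]$ this is a Volterra equation with bounded
kernel, so the iteration converges to its unique integrable solution. Since
$\sigma H=F$, that solution is $H$. The gluons therefore have density
$\Phi_g$ and the pairs have density $p_q$. The sea quarks and antiquarks each
have density $\int_x^1p_q\,dt/t=\Phi_{\bar q}$. Finally, no momentum is lost
in the possibly infinite cascade: the total parton momentum never exceeds one
and by Eq.~(\ref{norm}) its mean is one, so it equals one with probability
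one. This completes the proof.

The correlations follow by quadratures, in the manner of the jet calculus
\cite{kuv}. Solving Eq.~(\ref{volt}) with $\delta(t-x)$ in place of $\rho$
gives the density of clusters generated by a cluster of momentum $t$,
\begin{equation}
R(t,x)=\delta(t-x)+\theta(t-x)\,\frac{2\sigma(t)}{t}
\exp\Big[2\int_x^t\frac{dy}{y}\,\sigma(y)\Big].
\end{equation}
The corresponding parton densities are
\begin{equation}
K_g(t,x)=R(t,x)\frac{\Phi_g(x)}{H(x)},\qquad
K_q(t,x)=K_{\bar q}(t,x)=\int_x^1\frac{dy}{y}\,R(t,y)\frac{p_q(y)}{H(y)} .
\end{equation}
Two partons of the up constituent either include the valence quark, or descend
from two different daughters of a cluster, or form a pair. Hence
\begin{align}
\Phi_{u,ab}(x,y)={}&\delta_{au}\Phi_v(x)K_b(1-x,y)
+\delta_{bu}\Phi_v(y)K_a(1-y,x)\nonumber\\
&+\int_{t+t'<1}dt\,dt'\,\frac{2F(t+t')}{t+t'}\,K_a(t,x)K_b(t',y)\nonumber\\
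&+\sum_q(\delta_{aq}\delta_{b\bar q}+\delta_{a\bar q}\delta_{bq})
\frac{p_q(x+y)}{x+y}.
\label{two}
\end{align}
The last line is the $q\bar q$ correlation term introduced in ref.~\cite{gs};
see also the companion quarks of ref.~\cite{ss}. For {\it any} $P$, the double
distribution of the proton is
\begin{equation}
f_{ab}(x,y)=\int dz_1dz_2\,P\bigg[\sum_{i\ne j}
\frac{\Phi_{ia}(x/z_i)\,\Phi_{jb}(y/z_j)}{z_iz_j}
+\sum_i\frac{\Phi_{i,ab}(x/z_i,y/z_i)}{z_i^2}\bigg],
\label{dpd}
\end{equation}
where $i,j$ run over the constituents and all functions vanish outside their
physical support. The same state supplies the higher distributions, and
Eqs.~(\ref{mom}) and (\ref{num}) hold for all of them.

Some condition like (\ref{crit}) is unavoidable. The cloud partons above $x$
carry no more momentum than the whole cloud, and none at all if the cloud
momentum is below $x$. Assumption {\it i)} thus requires
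\begin{equation}
\int_x^1dy\,y\Big(\Phi_g+2\sum_q\Phi_{\bar q}\Big)\le\int_x^1dy\,y\,\rho .
\label{nec}
\end{equation}
Let us apply both conditions to the functions of ref.~\cite{svt1},
\begin{equation}
\Phi_v=c\,\frac{(1-x)^{A-1}}{\sqrt x},\qquad
\Phi_{\bar q}=\frac Cx(1-x)^{D-1},\qquad \Phi_g=\frac Gx(1-x)^{B-1}.
\end{equation}
We keep the published $A=0.435$, $C=0.05$ and $D=2.778$, so that
Eq.~(\ref{norm}) fixes $c\simeq0.289$ and $G/B\simeq0.357$.
{\it This constituent exists if and only if $B\ge1/2$.} Necessity follows
because, as $x\to1$, the gluon term in Eq.~(\ref{nec}) vanishes as $(1-x)^B$
and the right side as $(1-x)^{1/2}$. Conversely, for $B\ge1/2$ the function
\begin{equation}
\eta\equiv x\sqrt{1-x}\,(n-\rho)=G(1-x)^{B-\frac12}
+3C(1-x)^{D-\frac32}\,[1+(D-2)x]-c\,x^A
\end{equation}
is non-increasing term by term. Where $\eta\le0$, the first form of
Eq.~(\ref{S}) gives $S\ge0$ and hence $F\ge0$. This covers $x\ge8/9$, because
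$B\,9^{1/2-B}\le1/2$ implies $\eta(8/9)<0.18+0.02-0.27<0$. Where $\eta>0$, the
second form gives
\begin{equation}
2x^2S\ge2\eta(x)\int_0^x\frac{dy}{\sqrt{1-y}}
=\frac{4x\,\eta(x)}{1+\sqrt{1-x}}\ge\frac{x\,\eta(x)}{\sqrt{1-x}}
=x^2(n-\rho),
\end{equation}
the last inequality being valid for $x\le8/9$. The published value $B=0.378$
is therefore incompatible with {\it i)}. Raising it to $1/2$ repairs the model
and leaves the valence, the sea and the total gluon momentum unchanged at the
hadronic scale.

We now invert Eq.~(\ref{conv}). Let $u_v,d_v,\bar u,\bar d,s=\bar s$ and $g$
be prescribed, smooth on $(0,1)$ and correctly normalized, and let them vanish
at $x=1$ together with their first derivatives. Put
\begin{equation}
L=\frac{x^2}{6}\frac{d^2}{dx^2}=\frac16\,\Dx(\Dx+1).
\end{equation}
Taylor's formula, $f(x)=\int_x^1(y-x)f''(y)\,dy$, says that $f$ is the
convolution of $6(1-z)$ with $Lf$. We accordingly choose $u_0+d_0=6(1-z)$.
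With the notation $\tilde f(N)=\int_0^1x^{N-1}f\,dx$, Eq.~(\ref{conv}) is then
solved by
\begin{align}
&\Phi_v=L(u_v+d_v),\quad \Phi_g=Lg,\quad \Phi_{\bar s}=L\bar s,\quad
\Phi_{\bar u}+\Phi_{\bar d}=L(\bar u+\bar d),\nonumber\\
&\tilde d_0=\frac{\tilde d_v}{\tilde\Phi_v},\qquad
\tilde\Phi_{\bar d}-\tilde\Phi_{\bar u}
=\frac{\tilde\omega}{\tilde u_0-\tilde d_0},\qquad \omega\equiv\bar d-\bar u .
\label{inv}
\end{align}
Since $L$ multiplies moments by $N(N+1)/6$, Eq.~(\ref{norm}) and $\int d_0=1$
hold automatically.

We still need a three-body density with these marginals. Suppose that
$e(z)=d_0(z)/2-(1-z)$ is continuously differentiable on $[0,1]$ with
$e(1)=0$, and take
\begin{align}
&P=2+2h(z_3)-h(z_1)-h(z_2),\qquad h'(z)=\frac{e'(z)+\alpha(z)}{1-z},
\nonumber\\
&\alpha(z)=\frac1{z(1-z)}\int_0^zdy\,\big[y\,e'(y)+(1-y)\,e'(1-y)\big].
\label{P}
\end{align}
The cyclic permutations of $P$ add up to 6, so $P$ is normalized and
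$u_0+d_0=6(1-z)$. The last integrand is symmetric about $1/2$, and its full
integral is $2[e(1)-\int e]=0$. Thus $\alpha$ is bounded and
$\alpha(1-z)=-\alpha(z)$. Differentiation gives $\alpha'=h'(z)+h'(1-z)$,
whence $\alpha(z)=h(z)-h(1-z)$. Consequently $(1-z)h(z)-\int_0^{1-z}h$ has
derivative $e'$ and vanishes at $z=1$, so it equals $e$. This is the statement
that the marginal of $z_3$ is $d_0$. We conclude that {\it the prescribed
distributions are exactly those of a state obeying i)--iii), provided that
Eqs.~(\ref{inv}) and (\ref{P}) give $P\ge0$ and structure functions meeting
the hypotheses of the criterion (\ref{crit})}.

All these conditions hold for the Les Houches benchmark input at 2 GeV$^2$
\cite{lh}, which was modelled on the CTEQ5M fit:
\begin{align}
&u_v={\cal N}_v\,x^{-0.2}(1-x)^3,\quad d_v=0.6\,(1-x)\,u_v,\quad
g=1.7\,x^{-1.1}(1-x)^5,\nonumber\\
&\bar d={\cal N}_s\,x^{-1.1}(1-x)^6,\quad \bar u=(1-x)\,\bar d,\quad
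s=\bar s=0.2\,(\bar u+\bar d).
\label{lh}
\end{align}
The one-body sum rules fix ${\cal N}_v=5.1072$ and
${\cal N}_s\simeq0.1939875$. We check in turn the three-body density, the sea
and Eq.~(\ref{crit}).

From Eq.~(\ref{lh}), $\tilde d_v/(\tilde u_v+\tilde d_v)=2.4/(N+m)$ with
$m=6.2$, so that $\tilde d_0=2(m+1)/[N(N+1)(N+m)]$. In terms of
$\varphi(z)=(1-z^m)/(1-z)$ one finds
\begin{align}
&d_0=2(m+1)\Big[\frac1m-\frac z{m-1}+\frac{z^m}{m(m-1)}\Big],\qquad
\alpha=\frac{\varphi(1-z)-\varphi(z)}{m-1},\nonumber\\
&\psi\equiv(m-1)(1-z)\,h'=(m+1)z^{m-1}-2+\varphi(1-z)-\varphi(z).
\end{align}
The representation $\varphi=m\int_0^1[y+(1-y)z]^{m-1}dy$ shows that $\varphi$
is convex, increases from 1 to $m$, and is at least $mz^{m-1}$. In particular
$|\alpha|\le1$. For $z\ge0.55$ we get $\psi\le z^{m-1}+1/z-2\le0$, since this
bound is convex and non-positive at both ends. For $z\le0.55$ we get
$\psi'\le(m^2-1)\,0.55^{m-2}-\varphi'(1/2)<3.1-3.6<0$. Moreover
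$\psi(0)=m-3>0>\psi(1/2)$. Thus $h$ rises to a maximum at some $z_*<1/2$ and
then falls, with $h(z_*)-h(0)\le\frac{m-3}{m-1}\ln2<1$. Now let
$z\le1-z_3$. If $z_3\ge1-z_*$, then
$h(z)-h(z_3)\le h(1-z_3)-h(z_3)=\alpha(1-z_3)\le1$. Otherwise
$h(z_3)\ge\min\{h(0),h(1-z_*)\}$, and
$h(z)-h(z_3)\le\max\{h(z_*)-h(0),\alpha(z_*)\}\le1$. Taking $z=z_1$ and
$z=z_2$ proves $P\ge0$.

The remaining checks are polynomial. With $\tau=x/(1-x)$, write
\begin{equation}
[c_0,c_1,\dots]_{p,k}=x^{-p}(1-x)^k\sum_jc_j\tau^j .
\end{equation}
Then $\Dx$ acts as $c_j\to(p-j)c_j+(k-j+1)c_{j-1}$. For the sea we use units
of ${\cal N}_s/6$ and $(p,k)=(1.1,7)$. One has
\begin{align}
&L\omega=[0,\,0.11,\,1.2,\,30],\qquad
\tfrac16\Dx\omega=[0,\,0.1,\,6],\nonumber\\
&\Dx L\bar u=[2.541,\,17.71,\,54.6,\,210],\nonumber\\
&\Dx L\bar d=[2.541,\,17.721,\,54.18,\,159,\,120].
\end{align}
Because $(\tilde u_0+\tilde d_0)/(\tilde u_0-\tilde d_0)=1+4.8/(N+1.4)$,
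Eq.~(\ref{inv}) gives
\begin{equation}
\Phi_{\bar u}=L\bar u-2.4J,\quad \Phi_{\bar d}=L\bar d+2.4J,\quad
J(x)=\int_x^1\frac{dy}y\Big(\frac xy\Big)^{1.4}L\omega(y).
\end{equation}
These functions vanish at $x=1$, and $\Dx J=L\omega-1.4J$. Replacing the power
1.4 by 1 shows that $0\le J\le\Dx\omega/6$. Therefore
\begin{align}
&p_u\ge\Dx L\bar u-2.4\,L\omega=[2.541,\,17.446,\,51.72,\,138]>0,\nonumber\\
&p_d\ge\Dx L\bar d-3.36\,\Dx\omega/6=[2.541,\,17.385,\,34.02,\,159,\,120]>0,
\end{align}
and $p_s=0.2\,(p_u+p_d)>0$.

Restoring the normalizations, the functions of Eq.~(\ref{defs}) are
\begin{align}
&\rho=\tfrac16{\cal N}_v\,[0,\,6,\,14.4,\,2.4,\,0.384]_{0,\,3.8}\,,\nonumber\\
&n=\tfrac{1.7}{6}\,[2.31,\,11,\,20]_{1.1,\,5}
+0.2\,{\cal N}_s\,[5.082,\,35.431,\,108.78,\,369,\,120]_{1.1,\,7}\,.
\end{align}
The first term of $n$ is $\Phi_g$, so $\Phi_v$ and $\Phi_g$ are positive.
Divide the three brackets by $(1-x)^{1.3}$, which lowers $k$ by 1.3, and apply
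$\Dx$. Their coefficients become, in order,
\begin{align}
&[0,\,-6,\,-19.8,\,0,\,-2.736,\,-0.576],\qquad
[2.541,\,9.647,\,11.7,\,34],\nonumber\\
&[5.5902,\,32.5105,\,68.6237,\,-298.614,\,648.3,\,204].
\end{align}
The last polynomial is positive for $\tau>0$, since $299^2<4\cdot68\cdot648$.
Hence $\rho/(1-x)^{1.3}$ increases and $n/(1-x)^{1.3}$ decreases, so that both
$n$ and $n/\rho$ decrease. It follows that $n-\rho=n(1-\rho/n)$ changes sign
once, and decreases as long as it is positive. Before the change of sign, the
second form of Eq.~(\ref{S}) gives $2S\ge n-\rho$. After it, the first form
gives $S\ge0$. This proves Eq.~(\ref{crit}).

{\it Three isospin symmetric constituents thus reproduce Eq.~(\ref{lh}) at
every $x$}, including $\bar d\ne\bar u$ and $d_v/u_v\to0$. Eq.~(\ref{dpd})
then gives positive, symmetric double distributions for this input, which obey
all the sum rules and contain no adjusted parameter. The one-body agreement
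persists at other scales, because evolution commutes with the convolution. The
sum rules of the double distributions are also preserved by their evolution
\cite{gs,dps}.

Much less is needed if we ask for the sum rules without the convolution form.
{\it Let $u_v$, $d_v$, $g$ and the $\bar q$ be non-negative and
non-increasing, obey the one-body sum rules, and have $s=\bar s$. Let $g$ and
each non-zero $\bar q$ have infinite integral, as for pomeron behavior. Then
positive, symmetric multiparton distributions of all orders exist which obey
Eqs.~(\ref{mom}) and (\ref{num}) with this input.} Monotonicity refers here to
$f$, not to $xf$, and the multiparton distributions are understood as
measures. For a single species, a sufficient monotonicity condition was found
in ref.~\cite{py}. We use a theorem of Wang and Wang \cite{ww}: finitely many
random variables, with non-increasing densities on their supports $[0,b_i]$
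and means $\mu_i$, can be coupled so as to have a constant sum if and only if
\begin{equation}
\max_ib_i\le\sum_i\mu_i\le\sum_ib_i-\max_ib_i .
\end{equation}
This holds whenever $b_i\le1$ and $\sum\mu_i=1$, because $b_i\ge2\mu_i$.

For $f=g,\bar q$ choose levels $\ell_j$ with $\int_0^1\min(f,\ell_j)\,dx=j$,
starting from $\ell_0=0$. The layers $\min(f,\ell_j)-\min(f,\ell_{j-1})$ are
non-increasing probability densities whose sum is $f$. List $u_v/2$ twice,
$d_v$ once, each gluon layer once and each antiquark layer twice. The means in
this list add up to one. For large $M$, keep the first $M$ entries and replace
the rest by one uniform variable, starting at zero, with their total mean. The
theorem couples these $M+1$ variables with sum one. As $M\to\infty$, a
diagonal subsequence of the couplings converges weakly, by compactness. The
limit has all the listed marginals and its partial sums are at most one. Its
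total sum has mean one, and so equals one with probability one. For each
doubled layer, let an independent fair coin decide which member is the quark.
We obtain a state with the prescribed densities, made of three valence quarks,
gluons and exchange symmetric pairs. These are the only properties used in
deriving Eqs.~(\ref{mom}) and (\ref{num}), which proves the statement.

We turn to the polarized case. Let the quark model also specify the signs
$\lambda_i=\pm1$ of the constituent helicities, with polarized densities
$\Delta u_0$ and $\Delta d_0$. {\it A constituent state admits polarized
structure functions $\Delta\Phi$ if and only if $|\Delta\Phi|\le\Phi$},
separately for the valence quark, each sea species and the gluons. Necessity
is the positivity of the helicity densities. For sufficiency, set
$r=\Delta\Phi/\Phi$. Give each parton with fraction $\xi$ of constituent $i$,
independently, the helicity sign $\pm$ with probability
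$[1\pm\lambda_ir(\xi)]/2$. The unpolarized distributions are unchanged, and
\begin{equation}
\Delta f_a(x)=\int_x^1\frac{dz}{z}\Big[\Delta u_0(z)\,
\Delta\Phi_{ua}\Big(\frac xz\Big)
+\Delta d_0(z)\,\Delta\Phi_{da}\Big(\frac xz\Big)\Big].
\end{equation}
The doubly polarized distribution is Eq.~(\ref{dpd}) with a factor
$\lambda r$ inserted for each of the two partons, averaged over the
$\lambda_i$. Eqs.~(\ref{mom}) and (\ref{num}) hold for tagged partons of any
helicities, by the same argument as before. In the ansatz of
ref.~\cite{svt2}, $r$ is a positive power of $\xi$, so that ansatz is realized
whenever the unpolarized constituent exists. The same assignment can be made
directly in the nucleon, with probabilities $[1\pm\Delta f_a(x)/f_a(x)]/2$. It
then reproduces {\it any} prescribed $|\Delta f_a|\le f_a$ in any of the
states above, although not necessarily in convolution form.

These results have definite limits. The inversion is an exact representation
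of a given input, not a prediction of it, and the state is not unique.
Eq.~(\ref{lh}) is a standard benchmark; we have not tested the inequalities on
present global fits, nor treated $s\ne\bar s$. Positivity has been established
at the input scale. Eq.~(\ref{crit}) is sufficient but is not claimed to be
necessary. Cross sections for double parton scattering would require, in
addition, the transverse dependence.

In summary, the compatibility of composite constituents with a realistic set
of parton distributions can be made exact, and can be realized by an ensemble
that conserves momentum and flavor in each configuration. The same
construction gives multiparton distributions of quarks and gluons which match
a prescribed nucleon input and are at once positive, symmetric and exactly
consistent with the sum rules.

\end{document}
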